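\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{\bf Isolated Allocations in Fair Division Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of moving between two fair allocations of indivisible goods by exchanging one pair of goods at a time.
Frank and Suksompong proved that for every $n\ge 2$ and $k\ge 1$, there are two EF1 allocations among $n$ agents, with matching bundle sizes, that are not joined by any path of EF$k$ allocations.
We give a short proof of their theorem.
A single construction handles all $n$ and $k$, and its initial allocation is isolated: every exchange violates EF$k$, so only the first step of a path needs to be examined.
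\end{abstract}

\section{Introduction}

When indivisible goods are divided among agents, envy cannot always be avoided.
A standard remedy is to tolerate envy that disappears once a single good is taken out of the envied bundle.
The resulting notion, \emph{envy-freeness up to one good (EF1)}, can be satisfied in every instance \citep{LiptonMaMo04,Budish11}.
Allowing $k$ goods to be taken out leads to the weaker notion \emph{EF$k$}.

Suppose that one EF1 allocation is in place and is to be replaced by another through pairwise exchanges.
\citet{IgarashiKaSu24} showed that it may be impossible to retain EF1 along the way, and asked whether EF$k$ can be retained for some constant~$k$.
The main theorem of \citet[Thm.~3.1]{FrankSu26} says that it cannot, whatever the number of agents $n\ge 2$.
Their proof starts from a two-agent instance with four kinds of goods.
It follows a hypothetical path until a special good changes hands, and derives incompatible bounds on the composition of the bundles just before and just after that moment.
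A further construction, with its own case analysis, then accommodates the other agents.
In this note, we show that both the analysis along the path and the separate treatment of additional agents can be avoided.

\subsection{Overview of Results}

In Theorem~\ref{thm:main}, we prove the theorem of Frank and Suksompong for all $n\ge 2$ and $k\ge 1$, with the stronger conclusion that not even one exchange can be made from the initial allocation.
There are only two kinds of exchanges to rule out, and each is ruled out by counting the goods in a bundle.
The proof relies on no other result.

The instance of \citet{FrankSu26} has two features that are not part of the statement of their main theorem: its number of goods is linear in~$k$, whereas ours is quadratic, and both of its allocations can be output by the envy cycle elimination algorithm (their Theorem~3.5).
As a complement, we recover both features in Theorem~\ref{thm:ECE} by changing the numbers in our two-agent instance.
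This second result is not needed for the first.

\subsection{Further Related Work}

For $n\ge 3$, short counterexamples with identical utilities and envy-free endpoints were given by \citet[Thm.~3.6]{FrankSu26}, who used theirs to treat maximum Nash welfare allocations, and by \citet[Thm.~3.4]{ManurangsiSu26}.
We do not revisit these variants.
Examples of that type cannot cover $n=2$, because two agents with identical utilities can always maintain EF1 \citep[Thm.~3.3]{IgarashiKaSu24}.
To our knowledge, the argument outlined above is the only earlier one that applies to two agents and arbitrary~$k$.

Our construction draws on all of these works.
The examples for $n\ge 3$ also set a few valuable goods against a large bundle of cheap ones, which loses little when $k$ goods are removed.
The use of two classes of interchangeable goods, along with a special good that must change owners, comes from \citet[Thm.~3.1]{FrankSu26}.
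Isolated allocations appear for $k=1$ in \citet[Thm.~3.1]{IgarashiKaSu24} and \citet[Thm.~5.2]{FrankSu26}.
Our contribution is an instance in which isolation holds for arbitrary~$k$, even with two agents.

\section{Preliminaries}

An \emph{instance} has agents $1,\dots,n$, a finite set~$M$ of goods, and a utility $u_i(g)\ge 0$ for each agent~$i$ and good~$g$.
Subsets of~$M$ are called \emph{bundles}, and the utility of a bundle~$S$ is $u_i(S)=\sum_{g\in S}u_i(g)$.
An \emph{allocation} $\cA=(A_1,\dots,A_n)$ splits $M$ into disjoint, possibly empty bundles, with $A_i$ going to agent~$i$; its \emph{size vector} is $(|A_1|,\dots,|A_n|)$.
Agent~$i$ \emph{envies} agent~$j$ if $u_i(A_i)<u_i(A_j)$.
The allocation is \emph{EF$k$} if for all $i$ and $j$, we have $u_i(A_i)\ge u_i(A_j\setminus S)$ for some $S\subseteq A_j$ of size at most~$k$.

In an \emph{exchange}, two agents trade one good for one good, so the size vector stays the same.
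An \emph{EF$k$ reconfiguration path} from $\cA$ to~$\cB$ is a sequence of EF$k$ allocations that begins with~$\cA$, ends with~$\cB$, and proceeds by one exchange at each step.

\section{Reconfiguration Path Existence}

We first describe the idea for two agents.
Agent~$1$ holds a few goods that she likes, while agent~$2$ holds many cheap goods and a good~$z$ that is precious to both.
Agent~$1$ cannot afford to trade for a cheap good, and agent~$2$ cannot afford to part with~$z$ in return for a single good.
Nevertheless, agent~$2$ would accept agent~$1$'s \emph{entire} bundle as compensation for~$z$, and this provides the target allocation.

\begin{theorem}
\label{thm:main}
Let $n\ge 2$ and $k\ge 1$.
Some instance with $n$ agents admits distinct EF1 allocations $\cA$ and~$\cB$ with the same size vector such that every exchange from~$\cA$ violates EF$k$.
In particular, there is no EF$k$ reconfiguration path from $\cA$ to~$\cB$.
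\end{theorem}

\begin{proof}
Let $r=k+2$.
Take sets $X_1,\dots,X_{n-1}$ of $r$ goods each, a set~$Y$ of $r^2-1$ goods, and one more good~$z$.
The table gives the utility of each individual good.
\begin{center}
\begin{tabular}{c|cccc}
 & $x\in X_i$ & $x\in X_j$, $j\ne i$ & $y\in Y$ & $z$\\
\hline
$u_i$ for $i<n$ & $r$ & $1$ & $1$ & $r^3$\\
$u_n$ & $1$ & $1$ & $0$ & $r$
\end{tabular}
\end{center}
Let
\[
\cA=(X_1,\dots,X_{n-1},\,Y\cup\{z\}),
\]
and obtain $\cB$ from~$\cA$ by letting agent~$1$ hand all of~$X_1$ to agent~$n$ in return for $z$ and $r-1$ goods from~$Y$.
The two allocations are distinct, and both have size vector $(r,\dots,r,r^2)$.

Both allocations are EF1.
Indeed, agent~$n$ values every bundle in them at exactly~$r$.
An agent $i<n$ holds either $X_i$ or~$z$.
If she holds~$X_i$, her utility is~$r^2$, and any other bundle, with $z$ removed, consists of at most $r^2$ goods worth~$1$ each to her.
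If she holds~$z$, her utility is at least~$r^3$, and any other bundle consists of at most $r^2$ goods worth at most~$r$ each to her.

Now, in any exchange from~$\cA$, some agent $i<n$ gives up a good from~$X_i$.
There are two possibilities for what she receives.
\begin{itemize}
\item \underline{Case 1}: She receives a good other than~$z$.
Her utility falls to $r^2-r+1=r^2-k-1$.
Agent~$n$ holds $r^2$ goods, each worth at least~$1$ to agent~$i$, so removing $k$ of them leaves a value of at least $r^2-k$.

\item \underline{Case 2}: She receives~$z$.
Agent~$n$'s utility falls to~$1$.
Agent~$i$ holds $r$ goods, each worth at least~$1$ to agent~$n$, so removing $k$ of them leaves a value of at least $r-k=2$.
\end{itemize}
In either case, EF$k$ is violated.
\end{proof}

For $n=2$, both agents in this instance rank $z$ above the goods in~$X_1$, and those above the goods in~$Y$.
The theorem therefore also extends to every~$k$ the result of \citet[Thm.~3.1]{IgarashiKaSu24} on two agents with the same ordinal preferences.

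We now turn to the \emph{envy cycle elimination (ECE)} algorithm of \citet{LiptonMaMo04}.
Starting from empty bundles, it repeatedly gives any remaining good to any agent whom nobody envies.
Whenever the envy relation contains a cycle, every agent on the cycle takes over the bundle of the next agent, whom she envies.
The instance below has the same form as before, but we no longer seek isolation.
Instead, we follow \citet{FrankSu26} in examining the step at which $z$ moves.

\begin{theorem}
\label{thm:ECE}
Let $n\ge 2$ and $k\ge 1$.
In some instance with $n$ agents and $15k+9$ goods, the ECE algorithm can output two EF1 allocations with the same size vector that are not joined by an EF$k$ reconfiguration path.
\end{theorem}

\begin{proof}
We may assume that $n=2$: additional agents who value nothing and receive nothing are not involved in any envy and cannot take part in an exchange.
Let $r=3k+2$, and take a set~$X$ of $2r$ goods, a set~$Y$ of $3r-2$ goods, and a good~$z$, valued as follows.
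\begin{center}
\begin{tabular}{c|ccc}
 & $x\in X$ & $y\in Y$ & $z$\\
\hline
$u_1$ & $2$ & $1$ & $r+1$\\
$u_2$ & $1$ & $0$ & $2r+1$
\end{tabular}
\end{center}

In the first run, give $Y$ and then~$z$ to agent~$1$, who is unenvied until she has~$z$ and whose utility becomes $4r-1$.
Then give $X$ to agent~$2$, one good at a time.
Agent~$1$ becomes envious only after the last good, when she values the other bundle at~$4r$.
Since agent~$2$ is envious as well, the bundles are swapped, which yields the envy-free allocation $\cA=(X,Y\cup\{z\})$.

In the second run, give the goods in~$X$ to the two agents alternately; the recipient is always unenvied and no cycle forms.
Next, give $r-1$ goods from~$Y$ and then~$z$ to agent~$1$, who again is unenvied until she has~$z$.
Finally, give the other $2r-1$ goods from~$Y$ to agent~$2$.
Agent~$1$ now has utility~$4r$ and values the other bundle at no more than $4r-1$, so agent~$2$ stays unenvied and no cycle forms.
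The resulting allocation~$\cB$ is EF1, as agent~$2$'s envy disappears when $z$ is removed.
Both $\cA$ and~$\cB$ have size vector $(2r,3r-1)$.

Suppose that an EF$k$ reconfiguration path leads from $\cA$ to~$\cB$, and let $t$ be the number of goods from~$X$ that agent~$2$ holds just before $z$ first moves.
At that point, agent~$1$ holds $2r-t$ goods from~$X$ and $t$ goods from~$Y$.
Her utility is $4r-t$, and she values the other bundle without~$z$ at $3r-2+t$.
The best she can do is to remove $z$ and $k-1$ goods worth at most~$2$ each, so EF$k$ gives $4r-t\ge 3r+t-2k$, that is, $2t\le 5k+2$.
Just after the move, agent~$2$'s utility is at most $t+1$, while agent~$1$ holds at least $2r-t$ goods from $X\cup\{z\}$, each worth at least~$1$ to agent~$2$.
Hence, EF$k$ gives $t+1\ge 2r-t-k$, that is, $2t\ge 5k+3$, a contradiction.
\end{proof}

\end{document}
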